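\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\title{Multiplicity one for $\GL_n$ in $\GL_{n+1}$:\\ locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field. We study continuous $\GL_n(F)$-maps from an irreducible admissible locally analytic representation of $\GL_{n+1}(F)$, with integral infinitesimal character, to an irreducible admissible locally analytic representation of $\GL_n(F)$. Suppose that one of the two is a subquotient of a parabolic induction of an irreducible locally algebraic representation, while the other is arbitrary. We show that the space of such maps has dimension at most one. If it is non-zero, then both representations are of this kind, and the space is the tensor product of a multiplicity space in category $\mathcal O$ and a smooth multiplicity space.
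\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $G=\GL_{n+1}(F)$, and let $H=\GL_n(F)$ be its upper left corner. Building on work of Rallis and Schiffmann, Aizenbud and Gourevitch proved that
\begin{equation}\label{smooth}
\dim\Hom_H(\pi,\rho)\le 1
\end{equation}
for irreducible smooth complex representations $\pi$ of $G$ and $\rho$ of $H$ (\cite{AG}, \cite{AGRS}). We study the same question for admissible locally analytic representations, the category that replaces smooth representations in the $p$-adic Langlands program. Here there is no Haar integral and no contragredient, so the Gelfand--Kazhdan method is not available. The irreducible objects have not been classified.

Fix a finite extension $E$ of $F$. Representations will be locally $F$-analytic, on $E$-vector spaces of compact type. Maps between them are continuous, and irreducibility is topological. By Schur's lemma \cite{DS}, an absolutely irreducible admissible representation has a central character and an infinitesimal character. The latter is \emph{integral} if it is that of a simple highest weight module $L(\lambda)$ with $\lambda\in\Z^{n+1}$.

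Call $a\in\{1,\dots,n+1\}$ a \emph{break} of $\lambda$ if $a=n+1$ or $\lambda_a<\lambda_{a+1}$. Let $P_\lambda$ be the upper triangular parabolic subgroup whose blocks end at the breaks, and let $M_\lambda$ be its Levi subgroup. For an irreducible smooth representation $\pi$ of $M_\lambda$, Orlik and Strauch \cite{OS} constructed an irreducible admissible representation $\cF(\lambda,\pi)$ of $G$. We call these the \emph{Orlik--Strauch representations}. They are the irreducible subquotients of the parabolic inductions of irreducible locally algebraic representations. For $\lambda=0$ one gets the smooth representations, and for strictly increasing $\lambda$ the principal series.

\begin{theorem}\label{Goal}
Let $\Pi$ and $\Theta$ be absolutely irreducible admissible representations of $G$ and $H$. Suppose that $\Pi$ has integral infinitesimal character and that at least one of $\Pi,\Theta$ is an Orlik--Strauch representation. Then
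$$\dim\Hom_H(\Pi,\Theta)\le1.$$
If this space is non-zero, then both are Orlik--Strauch representations.
\end{theorem}

We also compute the space. Let $w_a$ be the permutation that sends $a$ to $n+1$ and is increasing on the other indices. A left superscript $g$ denotes the twist in which $x$ acts as $\Ad(g^{-1})x$.

\begin{theorem}\label{Law}
Let $\lambda\in\Z^{n+1}$, $\mu\in\Z^n$, and let $\pi,\rho$ be absolutely irreducible smooth representations of $M_\lambda,M_\mu$. There is no non-zero $H$-map $\cF(\lambda,\pi)\to\cF(\mu,\rho)$ unless $\lambda$ has a break $a$ such that $P_\mu=H\cap w_aP_\lambda w_a^{-1}$ and
\begin{equation}\label{ineq}
\mu_j\le\lambda_j\ \ (j<a),\qquad \mu_j\ge\lambda_{j+1}\ \ (j\ge a).
\end{equation}
Such a break is unique, and when it exists
$$\Hom_H(\cF(\lambda,\pi),\cF(\mu,\rho))\cong
\Hom_{\mathfrak{gl}_n}(L(\mu),{}^{w_a}L(\lambda))\otimes\Hom_{M_\mu}({}^{w_a}\pi,\rho).$$
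Each factor has dimension at most one.
\end{theorem}

\begin{corollary}\label{PS}
Let $\lambda$ be strictly increasing and let $\chi=(\chi_1,\dots,\chi_{n+1})$ be a smooth character of the diagonal torus. The absolutely irreducible admissible representations of $H$ that receive a non-zero map from $\cF(\lambda,\chi)$ are exactly the $\cF(\mu,\chi^{(a)})$ for which $\mu$ is strictly increasing and satisfies \eqref{ineq}. Here $1\le a\le n+1$, and $\chi^{(a)}$ is $\chi$ with $\chi_a$ omitted.
\end{corollary}

Theorem \ref{Goal} contains \eqref{smooth}, which we use as an input, and it contains the multiplicity one property of Weyl's branching law. We expect the bound to hold when neither representation is of Orlik--Strauch type, but we do not prove this. Non-integral weights are also not treated.

The archimedean form of \eqref{smooth} is proved in \cite{AG2} and \cite{SZ}. Chan \cite{Ch} determined when the smooth factor in Theorem \ref{Law} is non-zero. For $\GL_2$ in characteristic $p$, vanishing theorems for invariant forms appear in \cite{Fan} and \cite{LWY}. Theorem \ref{Law} resembles the duality of Kobayashi and Pevzner \cite{KP} between differential symmetry breaking operators and branching of Verma modules.

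In method, the closest earlier results are the computations of Jacquet modules in \cite{OSch} and \cite{Br}. They describe the functionals on $\cF(\lambda,\pi)$ that are killed by a maximal nilpotent subalgebra. The idea of separating the translates of a Lie algebra module after completion, used in section \ref{SecPeriod}, comes from the irreducibility proof in \cite{OS}.

\subsection{Reformulation of the main theorem}

Let $\fb_H$ be the upper triangular subalgebra of $\mathfrak{gl}_n$, and let a star denote the continuous dual.

\begin{theorem}\label{Quot}
Let $\Pi$ be an absolutely irreducible Orlik--Strauch representation of $G$, and let $\Theta$ be an absolutely irreducible admissible representation of $H$. If $\Hom_H(\Pi,\Theta)\ne0$, then $\Theta$ is an Orlik--Strauch representation.
\end{theorem}

\begin{theorem}\label{Period}
Let $\Pi$ be an absolutely irreducible admissible representation of $G$ with integral infinitesimal character. If $\Pi^*$ contains a non-zero $\fb_H$-eigenvector of integral weight, then $\Pi$ is an Orlik--Strauch representation.
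\end{theorem}

A non-zero map $\Pi\to\Theta$ embeds $\Theta^*$ in $\Pi^*$, and $\cF(\mu,\rho)^*$ contains $L(\mu)$. Hence Theorems \ref{Law}, \ref{Quot} and \ref{Period} imply Theorem \ref{Goal}.

\subsection{Sketch of the proof}

An Orlik--Strauch representation is the space of solutions of a system of differential equations on a flag variety. The key lemma (Lemma \ref{Key}) shows that an eigenfunctional of a torus is supported at the fixed points of that torus. For the diagonal torus this gives Theorem \ref{Law}. For the centre of $H$ it shows that every map $\Pi\to\Theta$ factors through restriction to the closed $H$-orbits. Together with a convergence estimate, this gives Theorem \ref{Quot}.

For Theorem \ref{Period}, the eigenvector provides a simple Lie algebra submodule $X\subset\Pi^*$. Let $\Gamma\subset G$ be the stabilizer of its completion. Interpolation in the centre of $\cU(\mathfrak{gl}_n)$ shows that $X$ stays simple after completion, in a suitable sense. It follows that vectors of $\Pi$ can be cut off along $G/\Gamma$, and that all vectors with a fixed radius of analyticity are supported in one compact set.

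Casselman's submodule theorem gives a vector killed by a maximal nilpotent subalgebra. If $\Gamma$ is not parabolic, Hecke operators move a piece of this vector to infinity without shrinking its radius, which is a contradiction. So $\Gamma$ is parabolic, and this forces $X$ to be a highest weight module.

\section{Preliminaries and notations}

Let $O$ be the ring of integers of $E$, with $|p|=1/p$. Put $\g=\mathfrak{gl}_{n+1}(E)$, $\h=\mathfrak{gl}_n(E)$, and define $\g_O,\h_O$ likewise. Let $e_{ab}$ be the elementary matrices, $T$ the diagonal torus, $\ft\subset\g$ its Lie algebra, and $\ft_H=\ft\cap\h$. Let $G_0,H_0$ be the standard maximal compact subgroups. The results of this section and the next, except for Proposition \ref{Centre}, will be used for $H$ as well.

For large $k$, let $\cU_k$ be the completion of $\cU(\g)$ in the norm whose unit ball is $\cU(p^k\g_O)$. Let $D(K)$ be the distribution algebra of an open subgroup $K\subset G_0$.

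\begin{theorem}[\cite{ST}; {\cite[\S6]{Ard}}]\label{Levels}
(i) The algebra $\cU_k$ is Noetherian, and is flat over $\cU_{k'}$ for $k'\ge k$. Its finitely generated modules are Banach spaces, their submodules are closed, and module maps are continuous.

(ii) Duality is an anti-equivalence between admissible representations of $K$ and the abelian category of coadmissible $D(K)$-modules. A finitely generated submodule of a coadmissible module is coadmissible.

(iii) There are open normal subgroups $G_k\subset G_0$, shrinking to $1$, such that $G_k$ acts on $\cU_k$ by inner automorphisms. For $G_k\subset K$, base change to the crossed product of $\cU_k$ and $K/G_k$ is an exact functor $S\mapsto S_k$ from coadmissible modules to finitely generated $\cU_k$-modules. It does not depend on $K$. One has $S=\varprojlim S_k$, and $S$ has dense image in $S_k$.

(iv) An admissible $\Pi$ is the inductive limit of the spaces $(\Pi^*_k)^*$. All vectors that are analytic for a fixed open subgroup lie in one of these spaces.
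\end{theorem}

\begin{theorem}[Emerton {\cite[\S4.2]{Em}}]\label{Emerton}
Let $\Pi$ be admissible, let $MN$ be a parabolic subgroup, and let $N_1\subset N$ be a compact open subgroup. For $t$ central in $M$ with $tN_1t^{-1}\subset N_1$, define $T_tv=\sum_{u\in N_1/tN_1t^{-1}}utv$ on $\Pi^{N_1}$.

(i) If $t$ contracts $N$ and $v\in\Pi^{N_1}$, then the vectors $T_{t^j}v$, $j\ge0$, are all analytic for one open subgroup.

(ii) Let $V$ be the joint eigenspace of the $T_t$ for a character of the centre of $M$. Let $W$ be a finite dimensional representation of a compact open subgroup $M_1\subset M$ that normalizes $N_1$. Then $\Hom_{M_1}(W,V)$ is finite dimensional.
\end{theorem}

\begin{notation}
Let $P$ be a standard parabolic subgroup. Let $A$ be a module with integral weights in the category $\mathcal O^\p$, so that $P$ acts algebraically on $A$. Let $\sigma$ be a smooth representation of countable dimension of the Levi quotient of $P$. We denote by $\cF_P(A,\sigma)$ the space of maps $f:G\to\Hom(A,\sigma)$ such that each $g\mapsto f(g)(l)$ is locally analytic and
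$$f(gq)(l)=q^{-1}f(g)(ql),\qquad (R_xf)(g)(l)=f(g)(xl)\qquad(q\in P,\ x\in\g).$$
Here $R_x$ is the right derivative, and $G$ acts by left translation. Restriction to a finite dimensional generating $P$-submodule $W\subset A$ identifies this space with a closed subspace of $\mathrm{Ind}_P^G(W^*\otimes\sigma)$. We put $\cF(\lambda,\sigma)=\cF_{P_\lambda}(L(\lambda),\sigma)$.

For a smooth representation $\tau$ of $P_0=P\cap G_0$, the same definition on $G_0$ gives a space $\cF_0(A,\tau)$.
\end{notation}

The restriction of $\cF_P(A,\sigma)$ to $G_0$ is the direct sum of the $\cF_0(A,\tau)$ over the irreducible summands $\tau$ of $\sigma|_{P_0}$. Over a small open subgroup, $\cF_0(A,\tau)\cong\cF_P(A,1)\otimes\tau$.

\begin{theorem}[Orlik--Strauch {\cite[4.9, 5.3, 5.8]{OS}}]\label{ThmOS}
(i) The functor $\cF_P$ is exact in both arguments. If $A\in\mathcal O^{\mathfrak q}$ with $Q\supset P$, then $\cF_P(A,\sigma)=\cF_Q(A,\mathrm{ind}_P^Q\sigma)$.

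(ii) The representation $\cF(\lambda,1)$ is irreducible under $G_0$. If $\pi$ is irreducible, then $\cF(\lambda,\pi)$ is irreducible and admissible.
\end{theorem}

Part (i) is stated there for admissible $\sigma$. The natural maps involved can be tested on $G_0$, so the direct sum decomposition above gives the general case. We also recall that $\p_\lambda$ is exactly the set of elements of $\g$ that act locally finitely on $L(\lambda)$ (see \cite{Fer}).

The next lemma is the source of two estimates. Let $\ft\oplus\n$ be a Borel subalgebra. Choose an integer matrix $h\in\ft$ on which the roots of $\n$ are positive, and call its eigenvalues \emph{heights}.

\begin{lemma}\label{LemQ}
Let $A$ be a weight module killed by a power of the maximal ideal of an integral infinitesimal character. There are a non-zero polynomial $Q$ over $O$, all of whose roots are integers, and elements $y_\alpha\in\cU(\g_O)$ of weight $-\alpha$, such that
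$$Q(N)\xi=\sum_\alpha y_\alpha e_\alpha\xi$$
for every $\xi\in A$ of height $N$. Here $e_\alpha$ runs over the elementary matrices in $\n$. For a fixed integer $N_0$, the valuation of $\prod_{j=1}^NQ(N_0\pm j)$ grows at most linearly in $N$, provided that no factor vanishes.
\end{lemma}

\begin{proof}
The Harish-Chandra projection of the given power generates an ideal of $\cU(\ft)$ whose zero set is a finite set of integral weights. This ideal contains $Q(h)$ for some $Q$ with integer roots. Thus $Q(h)\in\operatorname{Ann}A+\cU(\g)\n$. Take the part of weight zero and clear denominators. The last assertion holds because the valuation of $N!$ is at most linear in $N$.
\end{proof}

\section{The key lemma and its consequences}

Fix $\lambda$ and write $L=L(\lambda)$, $P=P_\lambda$. Let $\bar N$ be the unipotent radical of the opposite parabolic subgroup, and $\bar N_r$ its congruence subgroup modulo $p^r$. The elements of $\cF_P(L,\sigma)$ are the global sections of a sheaf on $G/P$, whose sections we call \emph{solutions}. Multiplication by the indicator function $1_\Omega$ of a compact open set commutes with $\g$.

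Take first $\sigma=1$. On the open cell $g\bar N\subset G/P$, the Taylor series of a solution at $g$ is
\begin{equation}\label{Taylor}
f(gu)(l)=\varphi(ul),\qquad\varphi=f(g).
\end{equation}
If $\varphi$ is any functional that vanishes on almost all weight spaces, then \eqref{Taylor} defines a \emph{polynomial solution} on the whole cell. The polynomial solutions form a $\g$-module whose full dual is the product of the weight spaces of ${}^gL$ for $\Ad(g)\ft$. This module does not change if $g$ is multiplied on the right by an element of $\bar N$.

Let $\cB_r(g)$ be the Banach space of solutions that are rigid analytic on $g\bar N_r$. The algebra $\g$ acts on it by bounded operators. The projections to the weight spaces of $\Ad(g)\ft$ just select monomials, so the polynomial solutions are dense. Every solution near $g$ lies in some $\cB_r(g)$.

For general $\sigma$, we have a $\g$-map
$$\delta_g:{}^gL\otimes\sigma^*\to\cF_P(L,\sigma)^*,\qquad\delta_g(l\otimes\phi)(f)=\phi(f(g)(l)).$$
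Testing on cut-off polynomial solutions shows that $\delta_g$ is injective, and that the images for distinct points $gP$ are independent.

\begin{lemma}[Key lemma]\label{Key}
Let $w$ be a permutation matrix and let $1\ne u\in\bar N$. For large $r$, the space $\cB_r(wu)$ has no non-zero continuous $\ft$-eigenfunctional.
\end{lemma}

\begin{proof}
On polynomial solutions, such a functional is given by a non-zero vector of ${}^wL$. The vectors of ${}^wL$ that are continuous for the norm of $\cB_r(wu)$ form a submodule, and this submodule decreases as $r$ grows. If the lemma fails, it is all of ${}^wL$ for every $r$. We then get a non-zero $\g$-map from ${}^wL$ to the continuous dual of the space of germs of solutions at $y=wuP$.

By the Bruhat decomposition we can write $y=gP$ with $gTg^{-1}\subset wPw^{-1}$. Then ${}^wL$ is a weight module for $\Ad(g)\ft$. The polynomial solutions on $g\bar N$ are dense in the germs at $y$. Restricting to them gives a non-zero map ${}^wL\to{}^gL$, which is an isomorphism. Comparing the locally finite elements of $\g$, we get $\Ad(w)\p=\Ad(g)\p$. So $y=wP$, contrary to $u\ne1$.
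\end{proof}

\begin{proposition}\label{Weight}
Every $\ft$-eigenfunctional on $\cF_P(L,\sigma)$ lies in $\bigoplus_w\delta_w({}^wL\otimes\sigma^*)$, where $wP$ runs over the $T$-fixed points of $G/P$. The same holds for $\cF_0(L,\tau)$.
\end{proposition}

\begin{proof}
The weight spaces of $L$ are finite dimensional, so we may assume $\sigma=1$. Let $m$ be an eigenfunctional. A point that is not $T$-fixed has the form $wuP$ with $u\ne1$. Take $r$ as in the key lemma. For compact open $\Omega\subset wu\bar N_r$, the functional $f\mapsto m(1_\Omega f)$ on $\cB_r(wu)$ is zero. Any solution is locally a limit of polynomial ones, so $m$ vanishes near $wuP$.

Now let $\Omega$ be a small neighbourhood of $wP$. On polynomial solutions, $f\mapsto m(1_\Omega f)$ is given by a weight vector $l_w\in{}^wL$ that does not depend on $\Omega$. By the same density argument, $m=\sum_w\delta_w(l_w)$.
\end{proof}

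The fixed points of the centre of $H$ in $G/P$ form the closed orbits $Hw_aP/P$, one for each break $a$.

\begin{proposition}\label{Centre}
An eigenfunctional of $e_{n+1,n+1}$ on $\cF_P(L,\sigma)$ is supported on these orbits.
\end{proposition}

\begin{proof}
Again take $\sigma=1$. Let $y$ be a point that is not fixed, and refine it to a full flag $(V_j)$. Write $\epsilon_i$ for the standard basis. The first $V_j$ not contained in $F^n$ contains a vector $\epsilon_{n+1}+v$ with $v\in F^n$, and $v\ne0$ because the flag is not fixed. Choose a basis of $F^n$ that contains $v$ and is adapted to the spaces $V_j\cap F^n$.

After translation by $H$, we thus have $y=xwP$, where $x=1+e_{i,n+1}$ and $w$ is a permutation. As $y$ is not fixed, $u=w^{-1}xw$ lies in $\bar N\setminus\{1\}$.

Let $\mathfrak s\subset\ft$ be the centralizer of $x$. It lies in $\Ad(wu)\ft$, so the projections of $\cB_r(wu)$ to its $\mathfrak s$-weight spaces are continuous. They commute with $e_{n+1,n+1}$, and $\ft=\mathfrak s+Ee_{n+1,n+1}$. A non-zero eigenfunctional of $e_{n+1,n+1}$ on $\cB_r(wu)$ would therefore give one of $\ft$. For large $r$ there is none, and we conclude as in Proposition \ref{Weight}.
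\end{proof}

\begin{lemma}\label{Compact}
For finite dimensional $\tau,\tau'$ we have
$$\Hom_{G_0}(\cF_0(L,\tau),\cF_0(L,\tau'))=\Hom_{P_0}(\tau,\tau').$$
For any $\tau$, every closed $G_0$-stable subspace of $\cF_0(L,\tau)$ is $\cF_0(L,\tau_1)$ for a subrepresentation $\tau_1\subset\tau$.
\end{lemma}

\begin{proof}
The modules ${}^wL$ for distinct $wP$ are not isomorphic. By Proposition \ref{Weight}, the transpose of a $G_0$-map therefore sends $\delta_1(L\otimes\tau'^*)$ into $\delta_1(L\otimes\tau^*)$. This restriction determines the map, and it comes from a $P_0$-map $\tau\to\tau'$.

For the second assertion we may assume that $\tau$ is finite dimensional. By Theorem \ref{ThmOS}(ii) and Clifford's argument, $\cF_0(L,\tau)$ is semisimple under a small normal open subgroup. Averaging over the finite quotient, it is semisimple under $G_0$. So a closed stable subspace is the image of an idempotent, and the first assertion applies.
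\end{proof}

\begin{proposition}\label{HW}
Let $\Pi$ be an irreducible admissible representation of $G$. If $\Pi^*$ contains $L$, then $\Pi\cong\cF(\lambda,\pi)$ for some irreducible $\pi$.
\end{proposition}

\begin{proof}
The group $P$ acts on $\Hom_\g(L,\Pi^*)$ by conjugation, and its Lie algebra acts trivially. This space is the dual of a smooth quotient of $W\otimes\Pi$, where $W\subset L$ is a finite dimensional generating $P$-submodule. Averaging over small compact open subgroups shows that its space $\Phi$ of smooth vectors is non-zero.

For a $P_0$-stable finite dimensional subspace $\tau^*\subset\Phi$, the formula
\begin{equation}\label{orbit}
f_v(g)(l)(\phi)=\langle g\,\phi(l),v\rangle\qquad(\phi\in\tau^*)
\end{equation}
defines a map $\Pi\to\cF_0(L,\tau)$. If $\tau$ is irreducible, the transpose embeds the simple module $S_\tau=\cF_0(L,\tau)^*$ in $\Pi^*$. Since $\Pi^*_k$ is Noetherian, a direct sum of such submodules has only finitely many summands $S$ with $S_k\ne0$. By Lemma \ref{Compact}, each $\tau^*$ has finite multiplicity in $\Phi$.

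Write $P=MN$. Let $M_1N_1$ be a small compact open subgroup, and let $t$ be central in $M$ and contract $N$, with $tN_1t^{-1}\subset N_1$. The fixed spaces in $\Phi$ of the increasing groups $M_1t^{-j}N_1t^j$ all have the same finite dimension, so they coincide. Hence $N$ acts trivially and $\Phi$ is an admissible representation of $M$.

Choose an irreducible subrepresentation $\pi^\vee\subset\Phi$. A vector of $(\Pi_k^*)^*$ vanishes on almost all $S_\tau$, so \eqref{orbit} defines a non-zero $G$-map $\Pi\to\cF(\lambda,\pi)$. Both sides are irreducible and admissible, so it is an isomorphism.
\end{proof}

\section{Proof of theorem \ref{Law}}

\begin{lemma}\label{CatO}
The space $\Hom_\h(L(\mu),{}^{w_a}L(\lambda))$ has dimension at most one, and it vanishes unless \eqref{ineq} holds. At most one break $a$ satisfies \eqref{ineq}.
\end{lemma}

\begin{proof}
Both modules have finite dimensional weight spaces and non-degenerate forms that are contravariant for transposition. So the space is isomorphic to $\Hom_\h({}^{w_a}L(\lambda),L(\mu))$. This embeds in the dual of the $\mu$-weight space of the coinvariants of ${}^{w_a}L(\lambda)$ under the strictly lower triangular matrices of $\h$.

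By the PBW theorem, these coinvariants are spanned by ordered monomials in $e_{n+1,j}$ ($j<a$) and $e_{j,n+1}$ ($a\le j\le n$), applied to the highest weight vector. That vector has $\ft_H$-weight $(\lambda_1,\dots,\lambda_{a-1},\lambda_{a+1},\dots,\lambda_{n+1})$. The monomials give exactly the weights \eqref{ineq}, once each.

If $a<b$ both satisfy \eqref{ineq}, then $\lambda_{a+1}\le\mu_a\le\lambda_a$, so $a$ is not a break.
\end{proof}

Let $\ell:\cF(\lambda,\pi)\to\cF(\mu,\rho)$ be a non-zero $H$-map. The centre of $\g$ acts on $\cF(\lambda,\pi)$ by scalars, so a $\ft_H$-eigenfunctional is a $\ft$-eigenfunctional. By Proposition \ref{Weight}, $\ell^*\circ\delta_1$ is an $\h$-map
$$L(\mu)\otimes\rho^*\to\bigoplus_w{}^wL(\lambda)\otimes\pi^*.$$
It determines $\ell$.

Suppose that its component at $w$ is non-zero. Then $L(\mu)$ embeds in ${}^wL(\lambda)$. An element of $\h$ is locally finite on one of these modules if and only if it is locally finite on the other, since the first generates the second. Hence $P_\mu=H\cap wP_\lambda w^{-1}$. In particular the coordinate flag $wP_\lambda$ is stable under $\fb_H$, so it is $w_aP_\lambda$ for a break $a$.

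By Lemma \ref{CatO}, this $a$ is unique and the map is $i\otimes s'$, where $i:L(\mu)\to{}^{w_a}L(\lambda)$ is a fixed embedding and $s':\rho^*\to\pi^*$ is linear. For $l\ne0$, the map $f\mapsto f(w_a)(il)$ is onto $\pi$. It follows that $s'$ is the transpose of a map $s:\pi\to\rho$, and that
\begin{equation}\label{formula}
(\ell f)(g)(l)=s\bigl(f(gw_a)(il)\bigr)\qquad(g\in H).
\end{equation}
Since $i$ is $P_\mu$-equivariant, $s$ lies in $\Hom_{M_\mu}({}^{w_a}\pi,\rho)$. Conversely, \eqref{formula} defines an $H$-map for any such $i$ and $s$.

The group $M_\mu$ is obtained from $M_\lambda$ by replacing one factor $\GL_d(F)$ with $\GL_{d-1}(F)$. Extend scalars along a field embedding $E\subset\mathbb C$. Then \eqref{smooth} for that factor and Schur's lemma for the others give $\dim\Hom_{M_\mu}({}^{w_a}\pi,\rho)\le1$. \qed

\medskip
In the situation of Corollary \ref{PS}, the condition on $P_\mu$ says that $\mu$ is strictly increasing. Then $L(\lambda)$ is a Verma module and $L(\mu)$ is a dual Verma module, so the bound in Lemma \ref{CatO} is attained. Thus the corollary follows from Theorems \ref{Law} and \ref{Quot}.

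\section{Proof of theorem \ref{Quot}}

Let $\Pi=\cF(\lambda,\pi)$, and let $\ell:\Pi\to\Theta$ be non-zero. Let $\chi$ be the character by which the centre $Z(\h)$ of $\cU(\h)$ acts on $\Theta^*$.

\begin{notation}
For a break $a$, put $P_a=H\cap w_aP_\lambda w_a^{-1}$. Let $A_a\subset{}^{w_a}L(\lambda)$ be the generalized $\chi$-eigenspace of $Z(\h)$. Define
$$R:\Pi\to\bigoplus_a\cF_{P_a}(A_a,{}^{w_a}\pi),\qquad(Rf)_a(g)=f(gw_a)|_{A_a}.$$
\end{notation}

The $\h$-module $A_a$ has finite dimensional weight spaces, and only finitely many simple highest weight modules can occur in it. So it has finite length and lies in $\mathcal O^{\p_a}$.

\begin{lemma}
The map $\ell$ vanishes on the kernel of $R$.
\end{lemma}

\begin{proof}
Let $m\in\ell^*(\Theta^*)$ and $Rf=0$. The functional $m$ is an eigenvector of $e_{n+1,n+1}$, which is the difference of the identity matrices of $\g$ and $\h$. By Proposition \ref{Centre} and translation by $H$, it suffices to prove $m(1_\Omega f)=0$ for all compact open $\Omega$ in some neighbourhood of $w_aP_\lambda$.

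On polynomial solutions, $m(1_\Omega\,\cdot)$ is given by a formal sum of weight vectors in ${}^{w_a}L(\lambda)\otimes\pi^*$. The algebra $Z(\h)$ acts on each of them by $\chi$, so they lie in $A_a\otimes\pi^*$. Each weight component of $f(w_a)$ vanishes on $A_a$. Hence $m(1_\Omega\,\cdot)$ kills every term of the Taylor series of $f$, and this series converges near $w_aP_\lambda$.
\end{proof}

\begin{lemma}
The map $R$ is surjective.
\end{lemma}

\begin{proof}
Using translations and indicator functions, it suffices to lift a germ at $1\in H$ in one summand. Write $L={}^{w_a}L(\lambda)$ and $A=A_a$. Define heights by an integer matrix $h\in\ft_H$ that is positive on the roots of the Borel subalgebra for which $L$ has a highest weight vector $v$. Put $L^\circ=\cU(\g_O)v$. Let $A^\circ\subset A\cap L^\circ$ be generated over $\cU(\h_O)$ by finitely many weight vectors that generate $A$. In each height, these are lattices in finite dimensional spaces.

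A linear map $\varphi$ from $L$ to a finite dimensional subspace of $\pi$ is the value at $w_a$ of a solution if and only if, for some $C$,
\begin{equation}\label{growth}
|\varphi(l)|\le C^{|N|+1}\quad\text{for all $N$ and all $l\in L^\circ$ of height $N$.}
\end{equation}
Indeed, the Taylor coefficients in \eqref{Taylor} are $\varphi(e^Il)/I!$, where $e^I$ is a PBW monomial in the opposite nilradical and $l$ runs over a basis of $W$. These vectors $e^Il$ span a lattice commensurable with $L^\circ$. The absolute value of the height of $e^I$ lies between two positive multiples of $|I|$, and $1\le|1/I!|\le p^{|I|}$. The same criterion holds for $A$ and $A^\circ$.

Let $c(N)$ be the least non-negative integer such that $p^{c(N)}(A\cap L^\circ)\subset A^\circ$ in all heights $\ge-N$. Apply Lemma \ref{LemQ} to the $\h$-module $A$. The operators $e_\alpha$ preserve $A\cap L^\circ$ and raise the height, while the $y_\alpha$ preserve $A^\circ$. So for large $N$,
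$$c(N)\le c(N-1)+\lceil\operatorname{val}_pQ(-N)\rceil.$$
Thus $c(N)$ grows at most linearly.

Consequently the value at $1$ of the given germ satisfies \eqref{growth} on $A\cap L^\circ$. In each height this is a direct summand of $L^\circ$, so the value extends to $L$ with the same bound. The solution attached to this extension lifts the germ, since the two have the same Taylor series.
\end{proof}

By the open mapping theorem, $\ell$ factors continuously through $R$. Take composition series of the $A_a$ and use Theorem \ref{ThmOS}(i). We obtain a non-zero map $\cF(\mu,\sigma)\to\Theta$, where $L(\mu)$ occurs in some $A_a$ and $\sigma=\mathrm{ind}_{P_a}^{P_\mu}({}^{w_a}\pi)$. By Lemma \ref{Compact}, its kernel is $\cF_0(L(\mu),\sigma_1)$. The space $\sigma_1$ is spanned by the values at $1$ of elements of the kernel, so it is $P_\mu$-stable. Hence we have an injection
$$\cF(\mu,\sigma_2)\to\Theta,\qquad\sigma_2=\sigma/\sigma_1\ne0.$$

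The centre of $M_\mu$ acts on $\sigma_2$ by a character. Indeed, each of its elements is the product of a scalar matrix of $H$ and an element that is central in $w_aM_\lambda w_a^{-1}$. The first acts by a scalar on $\Theta$, and the second acts by a scalar on ${}^{w_a}\pi$.

Let $N_1$ be a compact open subgroup of the unipotent radical opposite to $P_\mu$. Let $W\subset L(\mu)$ be the $P_\mu$-submodule generated by the highest weight vector. Consider the solutions supported on $N_1\subset H/P_\mu$ whose restriction to $W$ is constant on $N_1$. They form a copy of $W^*\otimes\sigma_2$ in $\Theta^{N_1}$, and the operators $T_t$ act on it by a character. By Theorem \ref{Emerton}(ii), $\sigma_2$ is admissible.

Choose an irreducible subrepresentation $\rho\subset\sigma_2$. The injection $\cF(\mu,\rho)\to\Theta$ is a non-zero map between irreducible admissible representations, so it is an isomorphism. \qed

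\section{Proof of theorem \ref{Period}}\label{SecPeriod}

The upper triangular subgroup $B_H\subset H$ has finitely many orbits on the flag variety of $\g$. By Beilinson--Bernstein localization, the $\g$-module generated by the given eigenvector has finite length. Choose a simple submodule $X$ and a non-zero $\fb_H$-eigenvector $m\in X$. All $\ft$-weights of $X$ are integral. By Proposition \ref{HW}, applied after translation by a permutation matrix, it suffices to show that $X$ has a highest weight vector for some Borel subalgebra containing $\ft$.

\begin{notation}
For a finitely generated $\g$-module $Y$, put $Y_{(k)}=\cU_k\otimes_{\cU(\g)}Y$.
\end{notation}

For large $k$ the module $X$ injects into $\Pi^*_k$, and hence into $X_{(k)}$. The translate $gX\subset\Pi^*$ is isomorphic to ${}^gX$.

\subsection{Completions of $X$}

\begin{lemma}\label{Proj}
The module $X$ is the direct sum of finite dimensional generalized eigenspaces $X_\theta$ of $Z(\h)\cU(\ft_H)$. There is a constant $C$ such that, for all $\theta$ and $N\ge1$, some element
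$$q_{\theta,N}\in p^{-CN}\,\cU_{\le CN}(\h_O)$$
acts on $\cU_{\le N}(\g)m$ as the projection $\mathrm{pr}_\theta$ onto $X_\theta$.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $\cU(\g)$ by the left ideal generated by the annihilators of $m$ in $Z(\g)$ and $Z(\h)$. It is a union of Harish-Chandra $\h$-bimodules. The algebra $\cU(\g)^H$ is generated by $Z(\g)$ and $Z(\h)$ (see \cite{Kn}), so every $H$-isotypic component of $B$ is finite dimensional. There are only finitely many simple Harish-Chandra bimodules with given left and right infinitesimal characters. So each generalized eigenspace of the left action of $Z(\h)$ on $B$ has finite length. Since $X$ is a quotient of $B\otimes_{\cU(\h)}\cU(\h)m$, its generalized $Z(\h)$-eigenspaces lie in category $\mathcal O$. This gives the first assertion.

The space $\cU_{\le N}(\g)m$ lies in a quotient of $\cU_{\le N}(\g)\otimes\Delta$, where $\Delta$ is the Verma module of $\h$ with the weight of $m$. Filter this tensor product by direct sums of Verma modules, one highest weight at a time. At most $n!$ steps have a given infinitesimal character. So each generalized eigenspace is killed by the $n!$-th power of its maximal ideal.

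Identify $Z(\h)\cU(\ft_H)$ with $E[x_1,\dots,x_n]^{S_n}\otimes E[y_1,\dots,y_n]$, using an integral shift in the Harish-Chandra isomorphism. The eigenvalues that occur in $\cU_{\le N}(\g)m$ are $S_n$-orbits of integer points in a cube $[-N-c,N+c]^{2n}$, with $c$ fixed.

The Lagrange interpolation polynomial of a point of this cube has degree linear in $N$, and its denominators divide $((2N+2c)!)^{2n}$. Sum these polynomials over the orbit $\theta$. Writing the result in elementary symmetric functions, we get an element $q$ with degree and denominators of the required size. On the eigenspaces in question, $(q^2-q)^{n!}=0$. A fixed integer polynomial in $q$ therefore acts as $\mathrm{pr}_\theta$.
\end{proof}

For $k'\ge k$, call a finitely generated $\cU_{k'}$-module \emph{negligible} if its base change to $\cU_k$ is zero. By flatness these modules form a Serre subcategory. Let $\mathcal C_{k',k}$ be the quotient category.

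\begin{lemma}\label{Simple}
Fix $g\in G$ and $k$. For all large $k'$ and all $x\in G_0$, the module $({}^{xg}X)_{(k')}$ is simple or zero in $\mathcal C_{k',k}$.
\end{lemma}

\begin{proof}
The group $G_0$ preserves all the $\cU_k$, so take $x=1$. Conjugation by $g$ only changes the constant in Lemma \ref{Proj}, so we write the proof for $g=1$. We must show that the image of any $\xi\in X_{(k')}$ in $X_{(k)}$ is zero or generates $X_{(k)}$.

After scaling, write $\xi=\sum_{N\ge1}\xi_N$ with $\xi_N\in p^{k'N}\cU_{\le N}(\g_O)m$. If $k'$ is large, then in $X_{(k)}$
$$\|q_{\theta,j}\,\xi_N\|\le p^{-N}\qquad\text{for all $\theta$ and all $j\le N$.}$$
So the family $\mathrm{pr}_\theta\xi_N$ is summable. Its partial sum $\xi_\theta=\sum_N\mathrm{pr}_\theta\xi_N$ lies in the image of the finite dimensional space $X_\theta$, and $\xi=\sum_\theta\xi_\theta$. Moreover
$$q_{\theta,j}\,\xi=\sum_{N\le j}\mathrm{pr}_\theta\xi_N+\sum_{N>j}q_{\theta,j}\,\xi_N\longrightarrow\xi_\theta\qquad(j\to\infty).$$
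Thus the closed submodule $\cU_k\xi$ contains every $\xi_\theta$. If it is non-zero, it meets the image of the simple module $X$, and so it is all of $X_{(k)}$.
\end{proof}

\subsection{The stabilizer of the completion}

\begin{notation}
Write $Y\sim Y'$ if $Y_{(k)}\cong Y'_{(k)}$ for all $k$. Put $\Gamma=\{g\in G\mid{}^gX\sim X\}$.
\end{notation}

For each $g$ and $k$, the map $\Ad(g)$ extends to a map $\cU_{k'}\to\cU_k$ for large $k'$. So twisting preserves $\sim$, and $\Gamma$ is a subgroup. The isomorphism class of $({}^gX)_{(k)}$ depends only on $G_kg$, so $\Gamma$ is closed. It contains $T$ and $B_H$.

The Lie algebra of the $p$-adic Lie group $\Gamma$ is stable under $T$, so it is the sum of $\operatorname{Lie}T$ and some root spaces. Write $a\preceq b$ if it contains $e_{ab}$. This is a preorder, and $1\preceq2\preceq\dots\preceq n$. Let $J$ be the group of invertible matrices in the span of these $e_{ab}$. It is generated by $T$ and root subgroups, so $J\subset\Gamma$. The group $\Gamma$ normalizes $J$, so $\Gamma/J$ is finite and is represented by permutation matrices.

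\begin{lemma}\label{Split}
Let $K\subset G_0$ be an open subgroup containing $G_k$. Then
$$\Pi^*_k=\bigoplus_{C\in K\backslash G/\Gamma}\Pi^*_k[C],$$
where $\Pi^*_k[C]$ is the $\cU_k$-submodule generated by the images of $gX$ for $g\in C$. Only finitely many summands are non-zero.
\end{lemma}

\begin{proof}
The translates $gX$ span a dense subspace of $\Pi^*$, since $\Pi$ is irreducible. So the sum is all of $\Pi^*_k$.

Take finitely many $g_i\in C$ and $g'_j\notin C$. Put $S'=\sum D(K)g_iX$ and $S''=\sum D(K)g'_jX$. By Theorem \ref{Levels}, these are coadmissible, and the sum in the lemma is direct if $S=S'\cap S''$ is always zero.

Suppose $S\ne0$. Take any $l$ with $S_l\ne0$, and take $l'$ as in Lemma \ref{Simple} for all $g_i,g_j'$. Then $S_{l'}$ is not negligible, since its base change maps onto $S_l$. In $\mathcal C_{l',l}$, the object $S'_{l'}$ is a finite direct sum of simple objects $({}^{xg_i}X)_{(l')}$ with $x\in K$, and similarly for $S''_{l'}$. They have the non-zero subobject $S_{l'}$ in common. Hence
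$$({}^{xg_i}X)_{(l)}\cong({}^{x'g'_j}X)_{(l)}\quad\text{for some $i,j$ and $x,x'\in K$.}$$
The set of such $(x,i,x',j)$ is compact and decreases as $l$ grows. So one quadruple works for all $l$. Then $g'_j\in Kg_i\Gamma=C$, a contradiction.

The last assertion holds because $\Pi^*_k$ is Noetherian.
\end{proof}

\begin{lemma}\label{Cass}
Some non-zero vector of $\Pi$ is killed by the nilradical of a Borel subalgebra defined over $F$.
\end{lemma}

\begin{proof}
Beilinson and Bernstein \cite{BB} proved the following form of Casselman's submodule theorem: if $Y\ne0$ is a finitely generated $\g$-module, then $Y/\n'Y\ne0$ for all $\fb'$ in a dense open set of Borel subalgebras, where $\n'$ is the nilradical of $\fb'$. Choose such a $\fb'$ for $X$, defined over $F$ and with $\fb'+\fb_H=\g$.

Then $X=\cU(\fb')m$. The space $X/\n'X$ is finite dimensional with integral weights, so $X$ has a non-zero $\fb'$-eigenfunctional $\psi$. By the PBW theorem, $\psi$ is bounded on $\cU(p^k\g_O)m$ for large $k$. So it extends to $X_{(k)}$.

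Take such a $k$ for which $X$ injects into $\Pi_k^*$, and take $k'$ as in Lemma \ref{Simple}. The direct summand $\Pi^*_{k'}[G_0\Gamma]$ is not negligible. It is a finite sum of quotients of modules $({}^xX)_{(k')}$ with $x\in G_0$. So its base change to $\cU_k$ is a non-empty direct sum of modules $({}^xX)_{(k)}$. This gives a continuous $\g$-map $\Pi^*\to({}^xX)_{(k)}$ with dense image. Its composition with $\psi$ is the required vector of $\Pi$.
\end{proof}

\begin{lemma}\label{Total}
Any two indices are comparable under $\preceq$.
\end{lemma}

\begin{proof}
Suppose not, and let $i\le n$ be the largest index that is not comparable with $n+1$. For $i<j\le n$ we have $n+1\preceq j$ and $j\not\preceq n+1$. It follows that
$$Y=\langle\epsilon_1,\dots,\epsilon_i,\epsilon_{n+1}\rangle,\qquad Y_1=\langle\epsilon_1,\dots,\epsilon_i\rangle,\qquad Y_2=\langle\epsilon_a\in Y\mid i\not\preceq a\rangle$$
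are $J$-stable. Both $Y_1$ and $Y_2$ are proper in $Y$, and $Y_1+Y_2=Y$.

\emph{Step 1: a unipotent subgroup.} Call a partial flag $V\subset V\oplus Fy$ generic if $V\oplus Y=F^{n+1}$ and $y\in Y\setminus(Y_1\cup Y_2)$. Such flags form a dense Zariski open set. Let $N$ be the unipotent radical of the stabilizer of a generic flag. We claim that $N\cap\Gamma=1$.

An element of $\operatorname{Lie}N\cap\operatorname{Lie}J$ kills $V$ and maps $Y$ into $Fy$. If it is non-zero on a basis vector $\epsilon_b\in Y$, then $n+1\preceq b$ and $i\preceq b$, by the choice of $y$. The first relation forces $b=n+1$, and then the second is false. So the intersection of the Lie algebras is zero. Since $\Gamma/J$ is finite and $N$ is torsion free, the claim follows.

Let $t$ act by $p^2$ on $V$, by $p$ on $y$, and by $1$ on $Y_1$. It is central in a Levi subgroup of the stabilizer of the flag, and it contracts $N$. It fixes $Y$ and $Y_1$, while $t^jY_2$ tends to a subspace of $Y_1$. Since $gY_1+gY_2=gY$ for every $g$, the sequence $t^jJ$ has no limit point in $G/J$. So $t^j\Gamma$ leaves every compact subset of $G/\Gamma$.

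\emph{Step 2: a vector with small support.} Take a vector as in Lemma \ref{Cass}. Its translate by $g$ is non-zero on $X$ for all $g$ in a non-empty open set, and this set is Zariski dense. So there are a generic flag, a vector $v_0\in\Pi$ killed by the corresponding $\operatorname{Lie}N$, and $\xi\in X$ with $\langle\xi,v_0\rangle\ne0$. The vector $v_0$ is fixed by an open subgroup $N_0\subset N$.

The orbit map $N\to G/\Gamma$ is injective and algebraic, so it is a homeomorphism onto its image. Choose an open subgroup $K\subset G_0$ with $N\cap K\Gamma\subset N_0$. Compose $v_0$ with the projection onto $\Pi^*_k[K\Gamma]$, for large $k$. We obtain $v\in\Pi$ that is killed by $\operatorname{Lie}N$, agrees with $v_0$ on $gX$ for $g\in K\Gamma$, and vanishes on all other $gX$.

\emph{Step 3: Hecke operators.} Choose a compact open subgroup $N_1\subset N$ that fixes $v$ and satisfies $tN_1t^{-1}\subset N_1$. Then
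$$\langle t^j\xi,T_{t^j}v\rangle=\sum_{u\in t^{-j}N_1t^j/N_1}\langle u^{-1}\xi,v\rangle.$$
Each term is $0$ or $\langle\xi,v_0\rangle$, and the term with $u=1$ is $\langle\xi,v_0\rangle$. So the sum is non-zero.

By Theorems \ref{Emerton}(i) and \ref{Levels}(iv), all the $T_{t^j}v$ lie in a single space $(\Pi^*_k)^*$. Thus $t^jX$ has non-zero image in this $\Pi^*_k$ for every $j$. By Lemma \ref{Split}, the $t^j$ lie in finitely many double cosets $G_0g\Gamma$. This contradicts Step 1.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{Total}, $\Gamma$ contains a Borel subgroup containing $T$. Let $\n$ be the nilradical of its Lie algebra, and define heights as in Lemma \ref{LemQ}. We show that the heights of $X$ are bounded above.

Let $e=e_\alpha\in\n$ be an elementary matrix. Since $1+e\in\Gamma\cap G_0$, each $X_{(k)}$ has a generator $\eta$ that satisfies
$$(x-\alpha(x)e)\eta=\nu(x)\eta\qquad(x\in\ft),$$
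where $\nu$ is the weight of $m$. The weight decomposition of $\cU_k$ passes to $X_{(k)}$. So $\eta$ is a convergent sum of components $\eta_j$ of weight $\nu+j\alpha$, and $e\eta_{j-1}=j\eta_j$. Hence
$$e^r\eta=\sum_j(j+1)\cdots(j+r)\,\eta_{j+r}$$
is bounded in $r$. The operator $\operatorname{ad}e$ preserves the unit ball of $\cU_k$, so the powers of $e$ are uniformly bounded on $X_{(k)}$. By the PBW theorem, $\cU(\n\cap\g_O)$ acts by a bounded family of operators on every $X_{(k)}$.

Fix $k$ such that $X$ injects into $X_{(k)}$, and fix a weight vector $\xi\in X$. The algebraic action of any $t\in T$ on $X$ extends to a continuous map $X_{(k')}\to X_{(k)}$ for large $k'$. Apply this to the bounded set $\cU(\n\cap\g_O)\xi$, with $t$ strongly expanding $\n$. We find that for every $\varepsilon>0$ there is $C_\varepsilon$ such that, in $X_{(k)}$,
\begin{equation}\label{decay}
\|e_{\alpha_j}\cdots e_{\alpha_1}\xi\|\le C_\varepsilon\varepsilon^j\quad\text{for all $j$ and all roots $\alpha_1,\dots,\alpha_j$ of $\n$.}
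\end{equation}

Suppose that the height $N_0$ of $\xi$ exceeds every root of the polynomial $Q$ of Lemma \ref{LemQ}. Applying that lemma $j$ times gives
$$\xi=\sum_{\alpha_1,\dots,\alpha_j}\frac{y_{\alpha_1}\cdots y_{\alpha_j}\,e_{\alpha_j}\cdots e_{\alpha_1}\xi}{Q(N_0)\cdots Q(N_{j-1})},$$
where $N_r=N_0+(\alpha_1+\dots+\alpha_r)(h)$. These are distinct integers in an interval starting at $N_0$ whose length is linear in $j$. By the last assertion of Lemma \ref{LemQ} and by \eqref{decay}, $\|\xi\|\le C_\varepsilon(C\varepsilon)^j$ with $C$ independent of $\varepsilon$ and $j$. Therefore $\xi=0$.

So the heights of $X$ are bounded above, and a weight vector of maximal height is a highest weight vector. Proposition \ref{HW} completes the proof of Theorem \ref{Period}, and hence of Theorem \ref{Goal}. \qed

\end{document}
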